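\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The conservative semigroup up to infinite time]{The conservative Camassa--Holm semigroup with nonvanishing asymptotics up to infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that conservative solutions of the Camassa--Holm equation with limits $c_\pm$ at $\pm\infty$ are bounded uniformly in time and that, on the scale $x\sim t$, their semigroup is continuous up to $t=\infty$. Along all but countably many rays, every solution approaches a constant, a periodic wave, or a two-phase wave, whose spectrum depends only on the ray and on $c_\pm$. The data are arbitrary finite energy perturbations of a step.
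\end{abstract}
\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH},
\begin{equation}\label{eq:CH}
u_t-u_{txx}+\kappa u_x+3uu_x-2u_xu_{xx}-uu_{xxx}=0,
\end{equation}
describes shallow water waves that may break in finite time. Solutions in $H^1(\R)$ can be continued past breaking without loss of energy \cite{BC,HR}. Grunert, Holden, and Raynaud \cite{GHR} extended this theory to the data
\begin{equation}\label{eq:data}
u_0(x)=\bar u_0(x)+c_-\chi(-x)+c_+\chi(x),\qquad \bar u_0\in H^1(\R),
\end{equation}
where $\chi$ increases smoothly from $0$ to $1$ on $[0,1]$. Their main result \cite[Theorem 5.2]{GHR} is that the conservative solutions form a continuous semigroup. Its estimates come from Gronwall's lemma and are lost as $t\to\infty$.

Here we extend that theorem, for the same data, from bounded time intervals to $[0,\infty]$. We take $\kappa=0$, which is no restriction because $c_\pm$ are arbitrary. The solutions are bounded uniformly in time. The functions $v\mapsto u(t,tv)$ converge weakly, uniformly for bounded sets of data, to a profile that depends only on $c_\pm$. Above all, we determine the locally uniform limits of the unscaled solution as $x/t\to v$, for all $v$ outside a countable set. They are as follows (Theorems~\ref{th:main} and~\ref{th:explicit}).
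\begin{itemize}
\item If $c_-\le c_+$, the solution tends to the rarefaction wave. In particular, $u-x/(3t)\to0$ uniformly for $3c_-t\le x\le3c_+t$.
\item If $c_->c_+$, the solution tends to $c_\pm$ outside an explicit sector and oscillates inside it. When $c_-c_+\ge0$, the oscillations are periodic traveling waves. When $c_->0>c_+$, they have at most two phases, and two phases do occur if $c_-\ne-c_+$.
\item If $c_-=-c_+>0$, then $u(t,\cdot)\to0$ locally uniformly, while the measure that represents $u_x^2\,dx$ tends to $4c_-^2\,dx$.
\end{itemize}
The exceptional rays cannot be avoided, since solitons travel along them. We do not determine the phases of the waves or rates of convergence.

The closest earlier result is due to Minakov \cite{M}. He obtained finer asymptotics by the Riemann--Hilbert method, for smooth step-like data with positive momentum $u_0-u_{0,xx}$ that approach their limits rapidly. Such solutions never break. The corresponding modulation equations, in the spirit of \cite{GP}, were solved in \cite{GPT}. Eckhardt and Kostenko \cite{EK3} treated irregular step-like data with strong decay at one end. They derived uniform bounds from the spectrum, an idea we use as well, and left the long-time behavior open. We assume no sign, smoothness, or decay beyond \eqref{eq:data}.

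We combine the Lagrangian variables of \cite{HR,GHR} with the isospectral problem of \cite{EK1}. The growth rates of its transfer matrices are subharmonic, as in \cite{CS}. This leads to an obstacle problem, a relative of the variational problem of Lax and Levermore \cite{LL}. We then show that the local limits are reflectionless on its contact set. This step is modeled on Remling's theorem on spatial translates \cite{R}, but has a different proof. It uses the absolutely continuous spectrum found in \cite{EK2}.

\section{Eulerian coordinates}

Passing to $u(t,x-\kappa t/2)+\kappa/2$ removes $\kappa$ from \eqref{eq:CH}. Let $H_\infty$ be the space of functions \eqref{eq:data}, with norm $\|\bar u_0\|_{H^1}+|c_-|+|c_+|$. Let $\D$ consist of the pairs $(u,\mu)$ such that $u\in H_\infty$ and $\mu$ is a finite positive measure with absolutely continuous part $u_x^2\,dx$. A subset of $\D$ is \emph{bounded} if $\|u\|_{H_\infty}+\mu(\R)$ is bounded on it. Put
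\[
K=\tfrac12e^{-|x|},\qquad P=K*(u^2+\tfrac12\mu),\qquad \nu=u^2\,dx+\mu .
\]
Conservative solutions satisfy $\mu=u_x^2\,dx$ for almost every $t$ and, in the sense of distributions,
\begin{equation}\label{eq:euler}
u_t+(\tfrac12u^2+P)_x=0,\qquad \nu_t+(u\nu)_x=(u^3-2Pu)_x .
\end{equation}
We write $I(k)$ for the closed interval with endpoints $0$ and $2k$, and set $I_\pm=I(c_\pm)$ and $\C^*=\C\setminus\{0\}$.

\begin{lemma}\label{lem:cone}
Consider a conservative solution that is bounded in $\D$ on bounded time intervals and satisfies $|u|\le\Lambda$. There are $L=L(\Lambda)$ and a constant $C$, uniform for bounded sets of data, such that
\[
\int_{\pm x\ge Lt}\big((u-c_\pm)^2\,dx+d\mu\big)\le C,\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $k=c_+$, $w=u-k$, and $e=w^2\,dx+\mu$. By \eqref{eq:euler}, $e_t+j_x=0$ with
\[
j=u\mu+4kw\,K*w+2w\,K*(w^2+\tfrac12\mu)-kw^2 .
\]
Let $\beta(x)=\int_{-\infty}^xe^{-|s|/2}ds$. Since $K*\beta'\le2\beta'$ and $|k|\le\Lambda$, we have $\int\beta'|j|\le L\int\beta'\,de$ for some $L=L(\Lambda)$, and likewise for all translates of $\beta$. Hence $\int\beta(x-Lt)\,de(t)$ does not increase. The other sign is symmetric.
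\end{proof}

\section{Lagrangian variables}

The following class contains the Lagrangian variables of \cite{GHR} and their local limits.

\begin{definition}
A \emph{state} is a triple $(y,U,h)$, with $y,U$ locally Lipschitz and $h$ locally bounded, such that $y(\pm\infty)=\pm\infty$,
\[
y_\xi\ge0,\quad h\ge0,\quad y_\xi+h>0,\quad y_\xi h\ge U_\xi^2\quad\text{almost everywhere},
\]
and $P(\xi)=\frac14\int e^{-|y(\xi)-y(\eta)|}(2U^2y_\xi+h)(\eta)\,d\eta$ is bounded. It represents the pair $(u,\mu)$ given by $u\circ y=U$ and $\mu=y_\#(h\,d\xi)$.
\end{definition}

For a state, $\mu\ge u_x^2\,dx$. Thus $u$ is bounded in $H^1$ on unit intervals, and $U$ is bounded. Define $Q$ like $P$, with the additional factor $-\sgn(\xi-\eta)$. Then $P_\xi=Qy_\xi$ and $Q_\xi=(P-U^2)y_\xi-h/2$. Set
\[
p=y_\xi,\quad q=\tfrac12(Uy_\xi+U_\xi),\quad r=\tfrac14(U^2y_\xi+2UU_\xi+h),\quad
\alpha_\pm=\tfrac12(P-\tfrac12U^2\pm Q).
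\]
Then $p,r\ge0$, $pr\ge q^2$, and $\alpha_{+,\xi}=p\alpha_+-r$, so that $\alpha_+(\xi)=\int_\xi^\infty e^{y(\xi)-y}r\,d\eta$. The mirror image $(-y(-\xi),U(-\xi),h(-\xi))$ exchanges $\alpha_+$ and $\alpha_-$. Therefore $0\le\alpha_\pm\le P$ and $U^2\le2P$.

For $\lambda\in\C^*$ and $Y=(\psi,\phi)^T$ consider
\begin{equation}\label{eq:A}
Y_\xi=\sA Y,\qquad
\sA=\frac p2\begin{pmatrix}-1&0\\0&1\end{pmatrix}+\frac1\lambda\begin{pmatrix}q&p\\-r&-q\end{pmatrix}.
\end{equation}
With $N=\phi/\psi$, this gives
\begin{gather}
N_\xi=pN-\lambda^{-1}(r+2qN+pN^2),\label{eq:ric}\\
\partial_\xi\im(\phi\bar\psi)=\frac{\im\lambda}{|\lambda|^2}\big(r|\psi|^2+2q\re(\phi\bar\psi)+p|\phi|^2\big).\label{eq:mono}
\end{gather}

\begin{lemma}\label{lem:weyl}
To each state there belong functions $M_\pm(\xi,\lambda)=\overline{M_\pm(\xi,\bar\lambda)}$, holomorphic for $\lambda\notin\R$, with the following properties.
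\begin{enumerate}[\rm(a)]
\item $\im M_\pm\le0$ for $\im\lambda>0$, and $|M_\pm|\le\alpha_\pm/|\im\lambda|$. The functions $N_+=M_+$ and $N_-=\lambda-U-M_-$ solve \eqref{eq:ric}. For imaginary $\lambda$, they are the quotients $\phi/\psi$ of the solutions of \eqref{eq:A} that tend to zero at $\pm\infty$.
\item If $\alpha_+\le b^2$ on $[\xi,\infty)$, then $M_+(\xi,\cdot)$ extends holomorphically to $|\lambda|>4b$. There $|M_+|\le b$, and $\lambda M_+\to\alpha_+$ as $\lambda\to\infty$. The mirror statement holds for $M_-$.
\item A sequence of states with $y(0)=0$, $y_\xi+h=1$, and uniformly bounded $P$ has a subsequence along which $y$, $U$, and $M_\pm$ converge locally uniformly to those of a state.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\im\lambda>0$ and solve \eqref{eq:A} with $Y(n)=(1,0)^T$. If $\psi(\xi)=0$ for some $\xi<n$, then \eqref{eq:mono} shows that the second term of $\sA$ annihilates $Y$ on $[\xi,n]$. Then $\psi=e^{(y(n)-y)/2}$, a contradiction. So $\phi/\psi$ is holomorphic in $\lambda$, has nonpositive imaginary part, and equals $\lambda^{-1}\int_\xi^ne^{y(\xi)-y}r+O(\lambda^{-2})$ at infinity. It is therefore the Cauchy transform of a positive measure of mass at most $\alpha_+$. Let $M_+$ be a limit as $n\to\infty$ along a subsequence.

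For imaginary $\lambda$, the corresponding solution satisfies
\[
(\log|\psi|)_\xi=-p/2+p\re(M_+/\lambda)\le-p/2 ,
\]
so it tends to zero at $+\infty$. Since Wronskians are constant, this determines $M_+$. Let $M_-$ be the function $M_+$ of the mirror image, evaluated at $-\xi$. Substitution in \eqref{eq:ric} and \eqref{eq:A} gives the claims about $N_-$.

(b) Bounded solutions of \eqref{eq:ric} on $[\xi,\infty)$ are the fixed points of
\[
N\mapsto\lambda^{-1}\int_\cdot^\infty e^{y(\cdot)-y}(r+2qN+pN^2)\,d\eta .
\]
By the Cauchy--Schwarz inequality, on the ball $\|N\|_\infty\le b$ this map is bounded by $4b^2/|\lambda|$ and has Lipschitz constant at most $4b/|\lambda|$. Its fixed point is $M_+$ for large imaginary $\lambda$.

(c) Along a subsequence, $y$, $U$, and $M_\pm$ converge locally uniformly, and $p,q,r$ converge weak-$*$. The inequality $y_\xi h\ge U_\xi^2$ defines a convex cone and is preserved. The limits of $N_\pm$ solve \eqref{eq:ric}, are bounded in $\xi$, and have the signs required in (a). The proof of (a) identifies them.
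\end{proof}

Introduce
\begin{equation}\label{eq:G}
G=\frac1{N_--N_+}=\frac1\lambda+\frac U{\lambda^2}+\frac{P+U^2/2}{\lambda^3}+\cdots,\qquad
\sG=G\begin{pmatrix}1\\N_+\end{pmatrix}\begin{pmatrix}1&N_-\end{pmatrix}.
\end{equation}
Then $\sG_{12}-\sG_{21}=1$, and the symmetric part $\sG^{\rm s}$ has determinant $-1/4$. Rotations act on $N_\pm$ by real M\"obius maps. Hence $\im(e^T\sG e)\le0$ for all $e\in\R^2$ when $\im\lambda>0$, and
\[
\sG(\lambda)=\begin{pmatrix}0&1\\0&0\end{pmatrix}+\int\frac{d\rho(s)}{\lambda-s}
\]
for a nonnegative symmetric matrix measure $\rho$ with $\rho(\R)=\operatorname{diag}(1,\alpha_+)$.

The construction in \cite{GHR} is written out for $c_-=0$. The next theorem covers all $c_\pm$ and gives a bound that does not depend on time.

\begin{theorem}\label{th:global}
The system
\begin{equation}\label{eq:lag}
y_t=U,\qquad U_t=-Q,\qquad h_t=2(U^2-P)U_\xi
\end{equation}
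generates a semigroup $T_t$ of conservative solutions on $\D$, continuous in the metric $d_\D$ of \cite{GHR}. It preserves $c_\pm$, and
\begin{equation}\label{eq:bound}
u^2\le P+\tfrac12u^2\le\Lambda^2:=16\sup_xP(0,x)\qquad\text{for all }t\ge0,\ x\in\R .
\end{equation}
\end{theorem}

\begin{proof}
Let $\zeta=y-\xi$ and $V=\{f\in C_b(\R)\mid f_\xi\in L^2\}$. Integration by parts gives, with $\sigma=\sgn(\xi-\eta)$,
\begin{equation}\label{eq:PQ}
\begin{aligned}
P-U^2&=\frac14\int e^{-\sigma(y(\xi)-y(\eta))}(h-4\sigma UU_\xi)\,d\eta,\\
Q&=\frac14\int e^{-\sigma(y(\xi)-y(\eta))}(4UU_\xi-\sigma h)\,d\eta .
\end{aligned}
\end{equation}
Convolution with a one-sided exponential maps $L^2$ to $H^1$. So both expressions are Lipschitz maps from bounded sets of $(\zeta,U,h)\in V\times H_\infty\times L^2$ into $H^1$. Thus \eqref{eq:lag} is locally well posed and preserves $c_\pm$. The derivatives $(y_\xi,U_\xi,h)$ solve the same linear system as in \cite[Section 3]{GHR}. Hence the solution remains a state with $y_\xi h=U_\xi^2$.

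From \eqref{eq:lag} we obtain
\[
p_t=2q-Up,\qquad q_t=r-p\alpha_+,\qquad r_t=Ur-2q\alpha_+ .
\]
Together with $\alpha_{+,\xi}=p\alpha_+-r$, this says that
\[
\sA_t=\sB_\xi+[\sB,\sA],\qquad
\sB=\begin{pmatrix}(\lambda-U)/2&-1\\ \alpha_+&-(\lambda-U)/2\end{pmatrix}.
\]
Hence there is a matrix $\sT(t,\xi,\lambda)$ with $\sT_\xi=\sA\sT$, $\sT_t=\sB\sT$, and $\sT(0,0,\lambda)=I$. It is holomorphic on $\C^*$, real for real $\lambda$, and has determinant one.

On compact intervals of existence $\sB$ is bounded, so solutions of \eqref{eq:A} that decay at $\pm\infty$ continue to do so. Let the subscript $0$ denote evaluation at $(t,\xi)=(0,0)$. For imaginary $\lambda$, and then for all $\lambda\notin\R$ by analytic continuation, we get
\begin{equation}\label{eq:transport}
\sT\begin{pmatrix}1\\N_{\pm,0}\end{pmatrix}=\psi_\pm\begin{pmatrix}1\\N_\pm\end{pmatrix},\qquad
\psi_+\psi_-=\frac G{G_0},\qquad \sG=\sT\sG_0\sT^T .
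\end{equation}
In particular,
\begin{equation}\label{eq:rho}
d\rho=\sT\,d\rho_0\,\sT^T\quad\text{on }\R\setminus\{0\}.
\end{equation}
By Lemma~\ref{lem:weyl}(b), $|U_0+M_{+,0}+M_{-,0}|\le(2+\sqrt2)\Lambda/4$ for $|\lambda|>\Lambda$. So $\rho_0$, and with it every $\rho$, is supported in $[-\Lambda,\Lambda]$. By \eqref{eq:G}, the probability measure $\rho_{11}$ has moments $U$ and $P+U^2/2$. This proves \eqref{eq:bound}.

Now $U$, $P$, $Q$, and $\zeta$ are bounded on bounded time intervals. There \eqref{eq:PQ} gives $\|P-U^2\|_2+\|Q\|_2\le C(\|h\|_2+\|U_\xi\|_2)$. Gronwall's lemma bounds $\zeta_\xi$, $U_\xi$, $h$, and $U-U|_{t=0}$ in $L^2$, so the solution is global. Relabeling, the passage to $\D$, and the verification of \eqref{eq:euler} in \cite[Sections 4 and 5]{GHR} do not involve the value of $c_-$ and apply unchanged.
\end{proof}

We need the following theorem from \cite[Section 7]{EK2}. If $u-1\in H^1[0,\infty)$ and $\upsilon$ is a finite positive measure, then the problem
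\begin{equation}\label{eq:isp}
-\psi''+\tfrac14\psi=z(u-u_{xx})\psi+z^2\upsilon\psi
\end{equation}
on $[0,\infty)$ has essential spectrum $[1/4,\infty)$, and its absolutely continuous spectrum is essentially supported on $[1/4,\infty)$.

\begin{lemma}\label{lem:ac}
For data in $\D$, the function $M_{\pm,0}$ is meromorphic off $I_\pm$, and $\im M_{\pm,0}(s+i0)\ne0$ for almost every $s\in I_\pm$.
\end{lemma}

\begin{proof}
By symmetry we consider $M_+$. By \eqref{eq:transport}, neither property depends on the label $\xi$. If $c_+=0$, then $\alpha_+(\xi)\to0$ as $\xi\to\infty$, and Lemma~\ref{lem:weyl}(b) applies.

Otherwise, divide $(u,\mu,\lambda)$ by $(c_+,c_+^2,c_+)$ to reduce to $c_+=1$. Place the origin at a point that is not an atom of $\mu$. Eliminating $\phi$ from \eqref{eq:A} gives \eqref{eq:isp} in the variable $x=y(\xi)$, with $z=1/(2\lambda)$ and $\upsilon=\mu-u_x^2\,dx$. For imaginary $\lambda$, the decaying solution belongs to $H^1(0,\infty)$. So the Weyl function of \eqref{eq:isp} is the value at the origin of
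\[
(\psi'-zu_x\psi)/(z\psi)=2M_++u-\lambda .
\]
Finally, $z\ge1/4$ corresponds to $0<\lambda\le2$.
\end{proof}

\section{From the semigroup to an obstacle problem}

\begin{definition}\label{def:obs}
Given $c_-,c_+,v\in\R$, a continuous function $F\colon\C^*\to\R$ with $F(\bar\lambda)=F(\lambda)$ is \emph{admissible} if
\begin{enumerate}[\rm(i)]
\item $F\ge0$ on $I_+$, and $F$ is subharmonic off $I_+$;
\item $F\le0$ on $I_-$, and $F$ is superharmonic off $I_-$;
\item $F$ is harmonic wherever $F\ne0$;
\item $F=\frac12(\re\lambda-v)+o(1)$ as $\lambda\to\infty$, and $F=O(|\lambda|^{-1/2})$ as $\lambda\to0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unique}
There is at most one admissible function.
\end{lemma}

\begin{proof}
Let $d=F-\tilde F$ be the difference of two of them. The function $F$ can fail to be subharmonic only at points of $I_+$ where $F=0$, and there $d\le0$. Likewise, $d\le0$ wherever $\tilde F$ fails to be superharmonic. Thus $\max(d,0)$ is subharmonic, and so is $\max(-d,0)$.

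As functions of $z=1/\lambda$, both are subharmonic in the whole plane, vanish at $z=0$, and are $O(|z|^{1/2})$. By the Denjoy--Carleman--Ahlfors theorem \cite[Chapter 8]{Ha}, the sum of two nonconstant, nonnegative subharmonic functions whose product is zero has order at least one. So $d$ has a fixed sign. It is harmonic near $z=0$ and vanishes at that point. Hence it vanishes nearby, and then in both half-planes.
\end{proof}

Let $\Theta=\frac12\log(\psi_+/\psi_-)$, with $\Theta_0=0$. By \eqref{eq:transport}, $\Theta_\xi=-y_\xi/(2\lambda G)$, and the derivative of $\Theta$ along a characteristic is $1/(2G)$. Both $\Theta$ and $G$ depend on $\xi$ only through $x=y(t,\xi)$. In Eulerian coordinates,
\begin{equation}\label{eq:Theta}
\Theta_x=-\frac1{2\lambda G}=-\frac12+\frac u{2\lambda}+\frac{P-u^2/2}{2\lambda^2}+\cdots,\qquad
\Theta_t=\frac{\lambda+u}{2\lambda G}=\frac\lambda2+O(\lambda^{-1}).
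\end{equation}
Thus $\Theta$ is holomorphic off $[-\Lambda,\Lambda]$. For the constant solution $k$, \eqref{eq:ric} gives $1/G=\lambda\sqrt{1-2k/\lambda}$. In that case $\Theta=t\gamma_{k,x/t}$, where
\[
\gamma_{k,v}(\lambda)=\tfrac12(\lambda+k-v)\sqrt{1-2k/\lambda}.
\]

\begin{theorem}\label{th:limit}
For all $c_\pm$ and $v$ there is an admissible function $F_v$. It does not increase with $v$. Off a real interval it is the real part of a holomorphic function
\begin{equation}\label{eq:g}
g_v(\lambda)=\tfrac12(\lambda-v)+a_1(v)\lambda^{-1}+a_2(v)\lambda^{-2}+\cdots,
\end{equation}
which is Lipschitz in $v$. Let $t_n\to\infty$, and take a bounded sequence of data whose limits at $\pm\infty$ converge to $c_\pm$. Then
\[
t_n^{-1}\Theta_n(t_n,t_nv,\lambda)\to g_v(\lambda)
\]
locally uniformly in $v\in\R$ and $\lambda\notin[-\Lambda,\Lambda]$, where $\Lambda$ is a common bound in \eqref{eq:bound}.
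\end{theorem}

\begin{proof}
The functions $G$ are Cauchy transforms of probability measures on $[-\Lambda,\Lambda]$. So $G^{\pm1}$ are uniformly bounded on compact sets disjoint from this interval. By \eqref{eq:Theta}, a subsequence of $t_n^{-1}\Theta_n(t_nt,t_nx,\lambda)$ converges locally uniformly to a function
\[
g(t,x,\lambda)=\tfrac12(\lambda t-x)+O(\lambda^{-1}),
\]
which is Lipschitz in $(t,x)$ and vanishes at $(0,0)$. Let $f=\re g$. By \eqref{eq:transport},
\begin{equation}\label{eq:rate}
t_n^{-1}\log|\psi_{\pm,n}(t_nt,t_nx,\lambda)|\to\pm f(t,x,\lambda),\qquad\lambda\notin\R .
\end{equation}
By Lemma~\ref{lem:unique}, it is enough to show that $F=f(1,v,\cdot)$ is admissible. We use three facts.

First, $f$ does not increase with $x$. Indeed, for $\im\lambda>0$ the function $|\psi_-|^2\im N_-$ is nondecreasing by \eqref{eq:mono}, and $\im\lambda\le\im N_-\le\im\lambda+\Lambda^2/\im\lambda$.

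Second, $g=t\gamma_{c_\pm,x/t}$ for $\pm x\ge Lt$. To see this, fix $\ell,\delta>0$. By Lemma~\ref{lem:cone}, the set of $x\ge Lt+\ell$ for which $(u-c_+)^2dx+\mu$ gives mass more than $\delta$ to $[x-\ell,x+\ell]$ has measure at most $2\ell C/\delta$. By Lemma~\ref{lem:weyl}(c), the rescaled right-hand sides of \eqref{eq:Theta} therefore converge in measure on $x\ge Lt$ to those of the constant $c_+$. Now integrate from the origin. The other side is the same.

Third, for any two points, $|f(t,x,\cdot)-f(t',x',\cdot)|$ agrees almost everywhere with a subharmonic function on $\C^*$. Let $\Phi_n$ be the transfer matrix $\sT(\cdot)\sT(\cdot)^{-1}$ between labels above $t_n(t,x)$ and $t_n(t',x')$. Then $t_n^{-1}\log\|\Phi_n\|$ is subharmonic and nonnegative. It is locally bounded on $\C^*$, uniformly in $n$. This is because \eqref{eq:bound} bounds $\sB$, and bounds the integral of $p+|q|+r$ over the labels of any unit interval. For $\lambda\notin\R$, the matrix with columns $(1,N_\pm)^T$ and its inverse are bounded. So \eqref{eq:transport} and \eqref{eq:rate} give $t_n^{-1}\log\|\Phi_n\|\to|f(t,x,\cdot)-f(t',x',\cdot)|$ off the real axis, and hence in $L^1_{\rm loc}(\C^*)$.

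Increase $L$ so that $L>|v|$, and put $F^\pm=\re\gamma_{c_\pm,\pm L}$. This function is continuous on $\C^*$, harmonic off $I_\pm$, zero on $I_\pm$, and $O(|\lambda|^{-1/2})$ at $0$. By the three facts, $F-F^+$ and $F^--F$ extend to nonnegative subharmonic functions on $\C^*$. They are upper semicontinuous and have a continuous sum, so both are continuous. This gives (i), (ii), and (iv).

Comparison with the point $(0,0)$ shows that $|F|$ is subharmonic. If $F(s)<0$, then $s\notin I_+$, so both $F$ and $-F=|F|$ are subharmonic near $s$. The case $F(s)>0$ is symmetric. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:rational}
The function $D_v=(g_v')^2$ is rational and real on $\R$, with $D_v(\infty)=1/4$. Its only possible poles are one of order at most three at $0$ and simple poles at the nonzero points among $2c_\pm$.
\end{lemma}

\begin{proof}
Write $F=F_v$, so that $D_v=(2\partial F)^2$ off the real axis. Let $s\in\R\setminus\{0,2c_-,2c_+\}$. If $s$ lies in neither of $I_\pm$, then $F$ is harmonic near $s$. If it lies in both, then $F=0$ on the axis near $s$, and $D_v$ extends by Schwarz reflection.

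Suppose $s\in I_-\setminus I_+$; the remaining case is symmetric. Near $s$, the function $F$ is continuous and subharmonic, hence in $H^1$, and $\Delta F$ is carried by its real zeros. Let $\tilde F$ be a continuous $H^1$ function that is nonpositive on the axis near $s$ and equals $F$ outside a small disc. Then
\[
\int\nabla F\cdot\nabla(\tilde F-F)=-\int\tilde F\,d(\Delta F)\ge0 .
\]
So $F$ minimizes the Dirichlet integral among such functions. Compose $F$ with the flow of a test vector field $\eta$ satisfying $\eta(\bar\lambda)=\overline{\eta(\lambda)}$. This preserves the axis, and differentiation gives $\re\int D_v\,\bar\partial\eta=0$. For $\eta(\bar\lambda)=-\overline{\eta(\lambda)}$ the same identity holds by symmetry. By Weyl's lemma, $D_v$ is holomorphic near $s$.

Finally, apply Caccioppoli's inequality to the subharmonic function $|F|$. It shows that $|D_v|=|\nabla F|^2$ is integrable near $2c_\pm\ne0$, and that $\int_{\epsilon<|\lambda|<2\epsilon}|D_v|\le C/\epsilon$. This bounds the orders of the poles.
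\end{proof}

The components of the closure of $\{s\in\R\mid D_v(s)<0\}$ are called \emph{bands}, and the open intervals between consecutive bands are called \emph{gaps}. Let $E(v)$ be the union of the bands and $\{0\}$. Then $F_v$ is harmonic off $E(v)$. Where $D_v<0$, the one-sided normal derivative of $F_v$ is nonzero. So $F_v$ is not harmonic there, and it vanishes on $E(v)\setminus\{0\}$.

\begin{lemma}\label{lem:bands}
One of the following holds.
\begin{enumerate}[\rm(a)]
\item $E(v)=\{0\}$ and $g_v=\gamma_{0,v}$.
\item $c_-=-c_+>0$, $v=0$, and $g_v=\frac12\sqrt{\lambda^2-4c_-^2}$.
\item $0$ is an endpoint of a band. There are at most two gaps, and at most one if $c_-c_+\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $D_v$ has as many zeros as poles. The endpoints of the bands are zeros or poles of odd order. By Rolle's theorem, a gap contains a double zero if $F_v$ is continuous on its closure.

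Suppose that $0$ is an endpoint of a band and that there are $m$ gaps. At least $2m-1$ endpoints are zeros. At most one gap ends at $0$, and this requires $c_-c_+<0$. Hence $2m-1+2(m-1)\le5$ in general, and $2m-1+2m\le5$ if $c_-c_+\ge0$. This is (c).

Otherwise $D_v$ has even order at $0$. A double pole would give $g_v=\theta\log\lambda+O(1)$ in the upper half-plane, with $\theta^2$ real. An imaginary $\theta$ is incompatible with $F_v=0$ on both sides of $0$. For real $\theta$, say $F_v\to+\infty$ at $0$, we get $I_-=\{0\}$. Then $F_v-\frac12\re\lambda$ is superharmonic and bounded below on $\C$, hence constant, which is absurd.

So there is no pole at $0$, and $D_v$ has at most two zeros. A gap would require four. If there is no band, (a) holds. If there is one band $[e_1,e_2]$, the maximum principle gives
\[
g_v=\tfrac12\sqrt{(\lambda-e_1)(\lambda-e_2)},\qquad v=\tfrac12(e_1+e_2).
\]
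Both endpoints are poles, so they are $2c_\pm$. Moreover, $F_v<0$ to the left of the band and $F_v>0$ to its right, while $\Delta F_v$ is negative on its left half and positive on its right half. By (i) and (ii), $I_+$ contains the left half, $I_-$ contains the right half, and $e_1<0<e_2$. This forces (b).
\end{proof}

\section{The semigroup on $\D$ up to infinite time}

We first describe the possible limits. Their definition follows the polynomial formalism of \cite{GH}.

\begin{definition}\label{def:fg}
Let $E=[e_0,e_1]\cup\dots\cup[e_{2m},e_{2m+1}]$ contain $0$, where either $e_0<\dots<e_{2m+1}$ or $m=0$ and $E=\{0\}$. Put $R(\lambda)=\prod_i(\lambda-e_i)$. A state is an \emph{$m$-phase wave with spectrum $E$} if $\sqrt R\,\sG^{\rm s}$ is a polynomial in $\lambda$ for every $\xi$.
\end{definition}

\begin{lemma}\label{lem:waves}
Let $c=\frac12\sum e_i$. An $m$-phase wave has the form $u=c-\sum_{j=1}^m\lambda_j(x)$, where $\lambda_j$ is continuous and, for almost every $x$, lies in the $j$th gap and satisfies
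\begin{equation}\label{eq:dub}
\lambda_j^2\,\lambda_{j,x}^2\prod_{l\ne j}(\lambda_j-\lambda_l)^2=R(\lambda_j).
\end{equation}
If $m=0$, then $u=c$ and $\mu=-e_0e_1\,dx$. If $m=1$, then $(u,\mu)$ is unique up to translation, and $u$ is a nonconstant periodic traveling wave of speed $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the functions
\[
f_1=\sqrt R\,G,\qquad f_2=f_1(M_+-M_-),\qquad f_3=(R-f_2^2)/f_1
\]
are polynomials in $\lambda$. Here $f_1$ is monic of degree $m$, and $\deg f_2<m$. Since $\im G$ has the same sign on all bands, $f_1$ has one zero $\lambda_j$ in the closure of each gap. The expansion \eqref{eq:G} gives the formula for $u$. From \eqref{eq:ric},
\begin{equation}\label{eq:f}
\lambda f_{1,\xi}=U_\xi f_1+pf_2,\qquad
2\lambda f_{2,\xi}=\big(p\lambda(\lambda-2U)-h\big)f_1-pf_3 .
\end{equation}
The first identity at $\lambda=\lambda_j$ gives \eqref{eq:dub}. On the set of labels where $\lambda_j=e_i$, we have $f_1(e_i)=f_2(e_i)=0$ and $f_3(e_i)\ne0$. The second identity shows that $p=0$ almost everywhere on this set, so its image under $y$ is a null set. For $m=0$, the second identity at $\lambda=0$ reads $h=-e_0e_1p$.

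If $m=1$, then $\lambda_1\lambda_{1,x}=-f_2$, and $f_2$ keeps its sign as long as $\lambda_1$ is in the open gap. So $\lambda_1$ crosses the gap monotonically on intervals of the fixed length $\int_{e_1}^{e_2}|s|R(s)^{-1/2}ds$. These intervals fill the line up to a null set, which determines $u$ up to translation. By \eqref{eq:G}, $P+u^2/2-cu$ is constant. This is the traveling wave equation. It also determines $\mu=2(P-P_{xx}-u^2)$.
\end{proof}

The one-phase waves that occur below are smooth, unless the gap ends at $0$, in which case they are cusped. Both types appear in the classification of \cite{L}. We can now state the main result.

\begin{theorem}\label{th:main}
The conservative solutions form a continuous semigroup $T_t$ on $\D$, which obeys the uniform bound \eqref{eq:bound} and has the following limits.
\begin{enumerate}[\rm(a)]
\item Let $t_n\to\infty$, and take a bounded sequence of data whose limits at $\pm\infty$ converge to $c_\pm$. Then, with $a_1,a_2$ from \eqref{eq:g},
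\[
u_n(t_n,t_nv)\overset{*}{\rightharpoonup}2a_1'(v)\ \text{ in }L^\infty,\qquad
t_n^{-1}\nu_n(t_n,t_n\,\cdot)\to4a_2'(v)\,dv\ \text{ vaguely}.
\]
\item For every $(u_0,\mu_0)\in\D$, the set
\[
\mathcal S=\{v\mid F_v\text{ vanishes at some point of }\supp\rho_0\setminus E(v)\}
\]
is at most countable. Let $t_n\to\infty$ and $x_n/t_n\to v\notin\mathcal S$. Then every subsequence of $(u,\mu)(t_n,x_n+\cdot)$ has a further subsequence that converges to a wave with spectrum $E(v)$. The convergence is locally uniform for $u$ and vague for $\mu$. The wave has at most two phases, and at most one if $c_-c_+\ge0$.
\end{enumerate}
\end{theorem}

Part (a) applies in particular to sequences that converge in $d_\D$. Thus $(t,u_0,\mu_0)\mapsto u(t,(1+t)\,\cdot)$ extends to a weak-$*$ continuous map on $[0,\infty]\times\D$.

\begin{proof}
For (a), compare the coefficients of $\lambda^{-1}$ and $\lambda^{-2}$ in \eqref{eq:Theta} and Theorem~\ref{th:limit}. Note that $P-u^2/2=\nu/2+P_{xx}$, and that $P_{xx}$ disappears after rescaling because $P$ is bounded. We prove (b) in five steps.

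\emph{Step 1: $\mathcal S$ is countable.} Let $F_v(s)=0$ with $s\notin E(v)$, and let $v'<v$. The function $F_{v'}-F_v$ is nonnegative and does not vanish on any open set. If $F_{v'}(s)=0$, it follows that $F_{v'}$ is not harmonic near $s$, so that $s\in E(v')$. Hence each $s\notin I_-\cup I_+$ accounts for at most one $v$. By Lemma~\ref{lem:ac}, only countably many such $s$ lie in $\supp\rho_0$.

If $s\in I_-$, then $F_{v'}(s)=0$ for all $v'<v$. Choose an interval $J\ni s$ with rational endpoints that is disjoint from $E(v)$. Then $v$ is the smallest number with $E(v)\cap J=\emptyset$, and this leaves countably many $v$. The case $s\in I_+$ is symmetric.

\smallskip
Now choose labels above $(t_n,x_n)$, and let $\sT_n$ and $\rho_n$ denote the values there. Translate and relabel as in Lemma~\ref{lem:weyl}(c), and pass to a limit state. This gives the asserted mode of convergence. Let $\sG_*$ and $\rho_*$ belong to the limit at the label $0$. Then $\rho_n\to\rho_*$ weakly, and $\tr\rho_n(\R)\le1+\Lambda^2$. It suffices to verify Definition~\ref{def:fg} at the label $0$, since other labels correspond to points $x_n+O(1)$.

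By the proof of Theorem~\ref{th:limit}, the subharmonic functions $t_n^{-1}\log\|\sT_n\|$ are locally bounded and converge to $|F_v|$ off the axis. The sub-mean value property gives
\begin{equation}\label{eq:hartogs}
t_n^{-1}\log\|\sT_n\|\le|F_v|+o(1)\quad\text{locally uniformly on }\C^* .
\end{equation}

\emph{Step 2: $\rho_*$ is supported in $E(v)$.} Suppose $F_v(s_0)<0$ at a real point, so that $s_0\notin I_+$. By Lemma~\ref{lem:ac}, near $s_0$ the vector $(1,N_{+,0})^T$ has a holomorphic, nonvanishing multiple $Z$ that is real on the axis. The range of $\sG_0$ is spanned by $Z$. Hence $d\rho_0=ZZ^Td\tau$ near $s_0$ for a positive measure $\tau$, and
\[
d\rho_n=(\sT_nZ)(\sT_nZ)^Td\tau .
\]
The subharmonic functions $t_n^{-1}\log|\sT_nZ|$ are bounded above and converge to $F_v$ off the axis, by \eqref{eq:rate}. So $\sT_nZ\to0$ uniformly near $s_0$, and $\rho_*$ vanishes there. If $F_v(s_0)>0$, use $N_-$ instead. The claim now follows from \eqref{eq:rho} and $v\notin\mathcal S$.

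\emph{Step 3: a singular integral identity.} Let $J$ be a compact interval in the interior of a compact interval $J'\not\ni0$ on which $-\infty<D_v<0$. We choose the endpoints $e$ of $J'$ so that $\log|s-e|$ is $\rho_0$-integrable; almost every $e$ has this property. The normal derivative of $F_v$ has a fixed sign on $J'$. Assume that it is negative, so that $J'\subset I_+$. In the other case, replace $\sG_0$ by $\sG_0^T$ and $+$ by $-$ in Steps 3 and 4.

Let $\delta=\operatorname{dist}(J,\partial J')$, and let $\Gamma$ be the boundary of the rectangle $J'+i[-\epsilon,\epsilon]$. Then $\sG_0$ is integrable on $\Gamma$. For small $\epsilon$, we have $F_v\le-2\epsilon^2$ on the horizontal sides and $|F_v|+\epsilon^2\le\delta^2/2$ on the vertical sides. It follows that
\[
e^{-t_n(\lambda-s_0)^2}\sT_n(\lambda)\sG_0(\lambda)\to0\quad\text{in }L^1(\Gamma),\text{ uniformly for }s_0\in J .
\]
On the vertical sides this is a consequence of \eqref{eq:hartogs}. On the horizontal sides it follows from \eqref{eq:rate}, because $\|\sT_n\sG_0\|\le C|\psi_{+,n}|$ there by \eqref{eq:transport}.

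Divide by $\lambda-\lambda_0$, integrate over $\Gamma$, let $\lambda_0\to s_0+i0$, and take real parts. We obtain
\begin{equation}\label{eq:hilbert}
\sT_n\re\sG_0(\cdot+i0)=\cH_n\big[1_{J'}\sT_n\,d\rho_0\big]+o(1)\quad\text{almost everywhere on }J .
\end{equation}
Here $\cH_n$ is convolution with $\operatorname{p.v.}e^{-t_ns^2}/s$. Its Fourier multiplier is a Gaussian average of $-i\pi\sgn$, so its norm on $L^2$ is at most $\pi$. It is a Calder\'on--Zygmund operator and maps finite measures to weak $L^1$. By scaling, this bound does not depend on $n$. The Cauchy--Schwarz inequality and \eqref{eq:rho} give, for Borel sets $B\subset J'$,
\begin{equation}\label{eq:CS}
|\sT_n\,d\rho_0|(B)\le\big(\tr\rho_n(B)\,\tr\rho_0(B)\big)^{1/2}\le C\big(\tr\rho_0(B)\big)^{1/2}.
\end{equation}

Consequently $\sT_n\re\sG_0$ is bounded in measure on $J$. That is, the set where its norm exceeds $A$ is small for large $A$, uniformly in $n$. The same holds for $\sT_n\im\sG_0=-\pi\sT_n\rho_0'$, where $\rho_0'$ is the density of the absolutely continuous part. The first column of $\sG_0$ is $G_0(1,M_{+,0})^T$. By Lemma~\ref{lem:ac}, its real and imaginary parts are linearly independent almost everywhere on $J$. So $\sT_n$ itself is bounded in measure on $J$.

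\emph{Step 4: $\re\sG_*^{\rm s}=0$ almost everywhere on the bands.} Put $\sS=(\rho_0')^{1/2}$ and $\sW_n=1_J\sT_n\sS$. Then $\sS\in L^2$, and $\int\sW_n\sW_n^T\le\rho_n(J)$. We claim that
\begin{equation}\label{eq:comm}
\cH_n\big[1_{J'}\sT_n\,d\rho_0\big]-(\cH_n\sW_n)\sS\to0\quad\text{in measure on }J .
\end{equation}
The measure $1_{J'}\sT_n\,d\rho_0-\sW_n\sS\,ds$ is the restriction of $\sT_n\,d\rho_0$ to a fixed Borel set that meets $J$ in a null set. By \eqref{eq:CS}, it is carried by a compact subset of this set, up to an error of arbitrarily small mass, uniformly in $n$. The transform of the compact part tends to zero off that subset. The transform of the error is small in weak $L^1$.

It remains to consider $\cH_n(\sW_n\sS)-(\cH_n\sW_n)\sS$. If $\sS$ is replaced by a Lipschitz matrix, the kernel of this commutator is $O(e^{-t_ns^2})$, and it tends to zero in $L^2$. If $\sS$ is replaced by a matrix of small $L^2$ norm, both terms are small in weak $L^1$. Since $\sS$ is a sum of two such matrices, \eqref{eq:comm} follows.

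As $\sT_n$ is bounded in measure, we may multiply \eqref{eq:hilbert} and \eqref{eq:comm} by $\sT_n^T$. This gives
\[
\sT_n(\re\sG_0)\sT_n^T-(\cH_n\sW_n)\sW_n^T\to0\quad\text{in measure on }J .
\]
The off-diagonal entries of the first term differ by $\det\sT_n=1$. So the rows $w_1,w_2$ of $\sW_n$ satisfy
\[
(\cH_nw_1)\cdot w_2-(\cH_nw_2)\cdot w_1\to1\quad\text{in measure on }J .
\]
By Fatou's lemma and $\|\cH_n\|\le\pi$,
\[
|J|\le2\pi\liminf\|w_1\|_2\|w_2\|_2\le2\pi\big(\rho_{*,11}(J)\,\rho_{*,22}(J)\big)^{1/2}.
\]
The same holds after $\sT_n$ is multiplied from the left by a fixed rotation. Choosing the rotation that diagonalizes $\rho_*(J)$, we get $\det\rho_*(J)\ge|J|^2/(4\pi^2)$.

Write $\sG_*^{\rm s}(s+i0)=\mathsf X-i\mathsf Y$, so that $\mathsf Y=\pi\rho_*'$. Shrinking $J$ gives $\det\mathsf Y\ge1/4$ almost everywhere on the bands. The identity $\det\sG_*^{\rm s}=-1/4$ now says that the symmetric matrix $\mathsf Y^{-1/2}\mathsf X\mathsf Y^{-1/2}$ has trace zero and nonnegative determinant. Hence $\mathsf X=0$.

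\emph{Step 5: conclusion.} If $E(v)=\{0\}$, Step 2 already shows that $\lambda\sG_*^{\rm s}$ is a polynomial. Otherwise $E(v)$ is the union of its bands, by Lemma~\ref{lem:bands}. For $e\in\R^2\setminus\{0\}$, the Herglotz function $-e^T\sG_*e$ has argument $\pi/2$ almost everywhere on the bands. On each complementary interval it is real, analytic, and monotone. Its argument on $\R$ is thus a step function, with jumps $\pm\pi/2$ at the $e_i$ and jumps of size $\pi$ at its simple zeros. The exponential representation of Herglotz functions shows that $\sqrt R\,e^T\sG_*e$ is a polynomial. So the limit is a wave with spectrum $E(v)$, and Lemma~\ref{lem:bands} bounds the number of phases.
\end{proof}

\section{Conservative solutions with increasing or decreasing asymptotics}

It remains to say where each type of wave appears. For $s\ne0$ define
\[
\omega_k(s)=\begin{cases}k+s,&s\notin I(k),\\ k-s+s^2/k,&s\in I(k).\end{cases}
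\]
These are the speeds of solitons and of linear wave packets on the background $k$. For $c_-\ne c_+$ let
\[
v_-=\inf_{I_-\triangle I_+}\omega_{c_-},\qquad v_+=\sup_{I_-\triangle I_+}\omega_{c_+},
\]
where $\triangle$ is the symmetric difference. For example, if $c_->c_+\ge0$, then $v_+=2c_-+c_+$. In that case $v_-=3c_-/4$ if $c_-\ge4c_+$, and $v_-=c_--2c_++4c_+^2/c_-$ otherwise.

\begin{theorem}\label{th:explicit}
Let $(u,\mu)(t)=T_t(u_0,\mu_0)$ with $(u_0,\mu_0)\in\D$.
\begin{enumerate}[\rm(a)]
\item Let $c_-\le c_+$, and let $k$ be the point of $[c_-,c_+]$ nearest to $v/3$. Then $E(v)=I(k)$, and $u(t,x)\to k$ as $t\to\infty$ and $x/t\to v\notin\mathcal S$. Moreover,
\[
\sup_{3c_-t\le x\le3c_+t}\Big|u(t,x)-\frac x{3t}\Big|\to0 .
\]
\item Let $c_->c_+$. Then $v_-<v_+$. We have $E(v)=I_-$ for $v\le v_-$ and $E(v)=I_+$ for $v\ge v_+$. For $v_-<v<v_+$, the set $E(v)$ has a gap, unless $c_-=-c_+$ and $v=0$.
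\item If $c_-=-c_+>0$, then $u(t,\cdot)\to0$ locally uniformly and $\mu(t)\to4c_-^2\,dx$ vaguely.
\item If $c_->0>c_+$ and $c_-\ne-c_+$, then $E(v)$ has two gaps for all $v$ in a nonempty open set.
\end{enumerate}
\end{theorem}

\begin{proof}
On the real axis, $\re\gamma_{k,v}$ has the sign of $\omega_k-v$ off $I(k)$. For $k\ne0$,
\begin{equation}\label{eq:gammaprime}
\gamma_{k,v}'=\frac{\lambda^2-k\lambda+k^2-kv}{2\lambda^2\sqrt{1-2k/\lambda}},
\end{equation}
so its Laplacian has the sign of $\omega_k-v$ on $I(k)$. Hence $\re\gamma_{k,v}$ is admissible if and only if
\begin{equation}\label{eq:crit}
\omega_k\ge v\ \text{ on }I(k)\triangle I_+,\qquad \omega_k\le v\ \text{ on }I(k)\triangle I_- .
\end{equation}
Since $\omega_k(s)-3k$ has the sign of $s-2k$, condition \eqref{eq:crit} holds with $v=3k$ exactly when $c_-\le k\le c_+$.

(a) This covers $3c_-\le v\le3c_+$. For $k=c_+$, condition \eqref{eq:crit} persists as $v$ increases, and for $k=c_-$ it persists as $v$ decreases. For $v=3k$, the function $F_v$ has no real zero off $E(v)$. So $[3c_-,3c_+]$ is disjoint from $\mathcal S$, and the uniform convergence follows from Theorem~\ref{th:main} by compactness.

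(b) For $k=c_-$ and $k=c_+$, condition \eqref{eq:crit} means $v\le v_-$ and $v\ge v_+$, respectively. Lemma~\ref{lem:unique} gives $v_-<v_+$.

Suppose that $E(v)$ has no gap and that we are not in case (b) of Lemma~\ref{lem:bands}. Then $E(v)=I(k)$ for some $k$, and $g_v=\gamma_{k,v}$. Indeed, for $k\ne0$ the variable $w=\sqrt{1-2k/\lambda}$ turns $F_v-\re\gamma_{k,v}$ into a harmonic function on $\re w>0$. It grows at most linearly and vanishes on the boundary and at $w=1$, so it is zero.

If $k\ne c_\pm$, then $v=3k$. For $k\ne0$ this holds because \eqref{eq:gammaprime} must be bounded at $2k$, and for $k=0$ it follows by letting $s\to0$ in \eqref{eq:crit}. But then $c_-\le k\le c_+$, a contradiction. So $k=c_\pm$ and $v\notin(v_-,v_+)$.

(c) The function $\frac12\re\sqrt{\lambda^2-4c_-^2}$ is admissible for $v=0$ and has no real zero off $[-2c_-,2c_-]$. Apply Theorem~\ref{th:main} and Lemma~\ref{lem:waves} with $m=0$.

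(d) By the proof of (b), case (c) of Lemma~\ref{lem:bands} holds for every $v$. Let $\mathcal L$ and $\mathcal R$ be the sets of $v$ for which the band ending at $0$ lies to the left and to the right of $0$, respectively. They partition $\R$, and both are nonempty by (b). The polynomial $\lambda^3(\lambda-2c_-)(\lambda-2c_+)D_v$ depends continuously on $v$, so the presence of three bands is an open condition. Suppose that it never holds, and let $v\in\mathcal L$.

If all bands lie in $(-\infty,0]$, then $\Delta F_v$ is nonpositive and nonzero on $\C^*$. If $D_v$ had at most a simple pole at $0$, Definition~\ref{def:obs}(iv) would make the total mass of $\Delta F_v$ zero. So the coefficient of $\lambda^{-3}$ in $D_v$ at $0$ is positive, and all nearby speeds belong to $\mathcal L$.

Otherwise there are points $s_1<0<s_2<s_3$ at which $D_v$ has the signs $-,+,-$. These signs persist for nearby speeds, and such a speed in $\mathcal R$ would have three bands. Thus $\mathcal L$ is open. By symmetry so is $\mathcal R$, which contradicts the connectedness of $\R$.
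\end{proof}

\end{document}
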